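# Uniform Inference for Impulse Responses at All Horizons without Choosing a Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for impulse responses usually depend on a cointegration rank, a lag length and orders of integration. We show that none of these choices is needed. We consider all multivariate linear processes whose transfer function has bounded slope on a logarithmic frequency scale. This class contains cointegrated VARs of any rank and of finite or infinite order, any number of roots local to unity, moving average roots at or near unity, and fractional cointegration. We construct one estimator that, uniformly over the class, behaves like a regression on the true shocks. Its t-ratio is asymptotically standard normal at all horizons $h=o(T)$, and a widened interval is valid at all $h\le T$. Lower bounds show that intervals robust to local misspecification cannot be much shorter.

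## 1 Introduction

A researcher who wants a confidence interval for an impulse response must usually commit to a model first. With persistent data this commitment matters. A vector autoregression (VAR) in levels gives invalid intervals at long horizons (Phillips, 1998), and imposing unit roots that hold only approximately can be just as misleading (Elliott, 1998). Lieb and Smeekes (2017) show how strongly empirical conclusions depend on the cointegration rank, and they combine the intervals for all ranks according to their plausibility. Their guarantee is pointwise. They leave open how to obtain uniformly valid inference, at short and long horizons alike, when an arbitrary number of roots is near unity.

Parts of this problem have been solved. Mikusheva (2012) covers all horizons when one root is uncertain, and Inoue and Kilian (2020) study lag-augmented autoregressions. Montiel Olea and Plagborg-Møller (2021) prove that local projections are uniformly valid for $h=o(T)$ in a class of finite-order VARs with several large roots. Xu (2026) allows an unknown, possibly infinite lag order and proves efficiency at a given horizon. Holberg and Ditlevsen (2023) obtain uniform inference on the coefficients of a VAR(1). Montiel Olea et al. (2026) treat local misspecification for stationary data and fixed horizons.

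All these results require the process to be close to an autoregression, but doubt about cointegration leads outside that setting. If an equilibrium error contains a small random walk, its differences have a moving average root near unity (Blough, 1992; Faust, 1996). If it reverts slowly, it may be fractionally integrated. The autoregressive coefficients then decay very slowly, and the data can hardly tell such cases from ordinary cointegration.

In this paper we give intervals that are valid in all these cases at once. The only restriction on the dynamics is a bound on the logarithmic derivative of the transfer function. We prove three results.

1. An explicit estimator has, up to tapering, the same first-order expansion as an infeasible regression on the true shocks. The relative remainder is $O_p((h/T)^{1/12})$, uniformly and with no logarithmic loss (Theorem 1).
2. The resulting intervals are asymptotically exact for $h=o(T)$ and, after widening, valid for all $h\le T$. Shocks may be conditionally heteroskedastic (Theorem 2).
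3. For Gaussian shocks, the variance is efficient at $h=o(T)$ up to a taper factor arbitrarily close to one, and the error has the optimal order at all horizons (Theorem 3).

To our knowledge, no earlier procedure is uniformly valid over such a class.

The ingredients have precedents. Moving average coefficients of stationary series have been estimated by factorizing a spectral estimate (Bhansali, 1974; Krampe et al., 2018). Our correction is one step of Wilson's (1972) Newton iteration, applied to the raw periodogram. Tapering is a standard way to handle nonstationarity (Velasco, 1999). Stability of spectral factorization is studied by Barclay (2004) and Ephremidze et al. (2020), and our length bound uses an argument of Pratt (1961). What is new is the class, the estimator and its analysis over all horizons.

Section 2 describes the class, Section 3 the method and its properties, and Section 4 concludes. Proofs are in the Appendix.

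## 2 Impulse Responses without a Parametric Model

### 2.1 The Model and Impulse Responses

We observe the $K$-dimensional series

$$y_t=\mu_0+\mu_1t+\sum_{s=1-t_0}^{t}\Phi_{t-s}\varepsilon_s,\qquad t=1,\dots,T,$$

where $\mu_0$, $\mu_1$ and $t_0\in\{0,\dots,T\}$ are unknown. The matrices $\Phi_j$ are real, and $\Phi_0$ is lower triangular with positive diagonal. Write $\Phi(z)=\sum_j\Phi_jz^j$, with derivative $\dot\Phi$. The spectral norm is $|\cdot|$ and the Frobenius norm is $|\cdot|_F$.

Let $\mathcal S$ be a known finite symmetric set of frequencies containing $0$, and let $\delta(z)=\min_{s\in\mathcal S}|z-e^{is}|$. The leading case is $\mathcal S=\{0\}$, where $\delta(z)=|1-z|$. Seasonal frequencies may be added. Fix $D\ge1$, which the researcher need not know.

**Assumption 1 (bounded slope).** $\Phi(z)$ is analytic and invertible for $|z|\le e^{-D/T}$, and there

$$|\Phi(z)^{-1}\dot\Phi(z)|\le D/\delta(z).$$

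**Assumption 2 (shocks).** $\{\varepsilon_t,\mathcal F_t\}$ is a martingale difference sequence with $\mathbb E\varepsilon_t\varepsilon_t'=I$, $\mathbb E(\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1})\succeq I/D$ and $\mathbb E|\varepsilon_t|^{10}\le D$. Its strong mixing coefficient at lag $n$ is at most $De^{-n/D}$.

For one series, Assumption 1 bounds the slope of the spectrum on a log-log plot. The slope may change freely from one frequency scale to the next, and the spectrum need not be bounded above or below.

Let $\phi_j=e_i'\Phi_j$, where $e_i$ is a unit vector. The object of interest is $\zeta=\phi_hc$, with $1\le h\le T$, for one of two choices of $c$.

- $c=\Phi_0^{-1}e_k$ gives the forecast error response.
- $c=e_k/(\Phi_0)_{kk}$ gives the recursively identified structural response with unit impact. For this choice we also assume that the components of $\varepsilon_t$ are independent given $\mathcal F_{t-1}$.

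Define the weights

$$g_j=\phi_{h-j}'c'\quad(1\le j\le h),\qquad v^2=\sum_{j=0}^h|g_j|_F^2, \tag{1}$$

where $g_0=0$ for the first choice and $g_0=\sum_{n>k}\phi_{h,n}e_nc'$ for the second. With i.i.d. shocks, $v^2/T$ is the asymptotic variance of a local projection that observes the shocks and knows the effect of the past.

All limit and $O_p$ statements below are uniform over the stated horizons and over all processes satisfying Assumptions 1 and 2 with the same $D$. The process may change with $T$.

### 2.2 Models Covered

**Proposition 1.** *Fix $M\ge1$. After a rotation of the shocks, Assumption 1 holds for large $T$ with $\mathcal S=\{0\}$ and $D$ depending only on $M$ in the following cases.*

*(i) $\Phi=A^{-1}P$, where $A(z)=I-\sum_{j\ge1}A_jz^j$, $\sum_j j|A_j|\le M$ and $|P||P^{-1}|\le M$. In addition, some matrix function $\bar A$ satisfies $|A(z)-\bar A(z)|\le M/T$ and $|\bar A(z)^{-1}|\le M/|1-z|$ for $|z|<1$.*

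*(ii) $\Phi(z)=B\Lambda(z)H(z)$, where $B$ is nonsingular and $H,H^{-1},\dot H$ are analytic and bounded by $M$ for $|z|<1$. The matrix $\Lambda$ is diagonal, and each diagonal entry is a product of at most $M$ factors $(1-\lambda z)^d$ with $|d|\le M$ and $0\le\lambda\le1+M/T$.*

By Granger's representation theorem, case (i) contains every stationary or cointegrated I(1) VAR. It also contains all perturbations of their coefficients of order $1/T$, including those with complex or explosive roots.

In case (ii) the exponents are arbitrary real numbers, and roots may approach unity at different rates or nearly cancel. This covers fractional cointegration, higher orders of integration, overdifferencing, and local level models with any signal-to-noise ratio.

## 3 Inference Accounting for Model Uncertainty

### 3.1 The Estimator

Fix an infinitely differentiable taper $w\ge0$ with compact support in $(0,1)$ and $\int_0^1w^2=1$. Put $w_t=w(t/T)$ and $\kappa=\int_0^1w^4$. A flat taper makes $\kappa$ as close to one as desired.

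Below, $\int$ without a measure is the average over $\omega\in(-\pi,\pi]$, and $\|\cdot\|_p$ is the corresponding norm. We write $F(\omega)$ for $F(e^{i\omega})$. Define

$$\langle\omega\rangle=1+T\operatorname{dist}(\omega,\mathcal S),\qquad \nu(d\omega)=T\langle\omega\rangle^{-2/3}d\omega .$$

Let $d(\omega,\theta)$ be distance on the circle when arcs are measured by $\nu$. For a square matrix $A$, let $A^\triangle$ be its strictly lower triangle plus half its diagonal.

**Step 1 (transform).** Regress $y_t$ on $(1,t)$ by least squares with weights $w_t$, and call the residual $\tilde y_t$. Let $J(\omega)=T^{-1/2}\sum_tw_t\tilde y_te^{it\omega}$.

**Step 2 (pilot).** Smooth the periodogram:

$$\tilde f(\omega)=\frac1Z\int e^{-d(\omega,\theta)}J(\theta)J(\theta)^*\,\nu(d\theta),\qquad Z=\int e^{-d(\omega,\theta)}\nu(d\theta).$$

The constant $Z$ does not depend on $\omega$. Factorize $\tilde f=\tilde\Phi\tilde\Phi^*$, with $\tilde\Phi$ and $\tilde\Phi^{-1}$ bounded and analytic in the unit disc, and $\tilde\Phi_0$ lower triangular with positive diagonal.

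This factor exists and is unique when $\tilde f$ is positive definite (Wiener and Masani, 1957), which we show has probability tending to one. Its coefficients are real because $\tilde f(-\omega)$ is the conjugate of $\tilde f(\omega)$.

**Step 3 (correction).** Compute residuals $\hat u_t=\sqrt T\int\tilde\Phi^{-1}Je^{-it\omega}$ and their autocovariances $\hat\Gamma_j=T^{-1}\sum_{t\in\mathbb Z}\hat u_t\hat u_{t-j}'$. Set

$$\hat\Phi_h=\tilde\Phi_h+\tilde\Phi_h(\hat\Gamma_0-I)^\triangle+\sum_{j=1}^h\tilde\Phi_{h-j}\hat\Gamma_j ,$$

and obtain $\hat\zeta$ by substituting $\hat\Phi$ for $\Phi$.

**Step 4 (interval).** Obtain $\tilde g_j$ and $\tilde v$ by substituting $\tilde\Phi$ in (1), and let

$$\hat s_t=\sum_{j=0}^h\hat u_t'\tilde g_j\hat u_{t-j},\qquad \mathrm{se}^2=T^{-2}\sum_{t=1}^T\hat s_t^2 .$$

With $z_{1-\alpha/2}$ the normal quantile and $\ell_T\ge0$, report

$$\hat\zeta\pm\Big(z_{1-\alpha/2}\,\mathrm{se}+\ell_T\sqrt{h/T}\;\tilde v/\sqrt T\Big). \tag{2}$$

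The reason for this construction is as follows. At distance $x/T$ from $\mathcal S$, the pilot averages about $x^{2/3}$ periodogram ordinates, so its relative noise and bias are both of order $x^{-1/3}$. It is inconsistent at the lowest frequencies, where the rank cannot be learned. However, the response at horizon $h$ averages over a band of at least about $T/h$ ordinates, and Step 3 squares the pilot's error. The remaining error is negligible when $T/h$ is large.

### 3.2 Asymptotic Properties

Let $u_t=w_t\varepsilon_t$, with $u_t=0$ outside the sample. Define $\Gamma(z)=\sum_{j\ge0}\Gamma_jz^j$ by

$$\Gamma_0=\Big(T^{-1}\sum_tu_tu_t'-I\Big)^\triangle,\qquad\Gamma_j=T^{-1}\sum_tu_tu_{t-j}'\quad(j\ge1).$$

Put $r_h=((h+1)/T)^{1/12}$.

**Theorem 1.** *Let Assumptions 1 and 2 hold, and define the power series $\Delta$ by*

$$\hat\Phi=\Phi\,(I+\Gamma+\Delta).$$

*Then, uniformly over $0\le h\le T$ and nonrandom row vectors with $\sum_{j=0}^h|\gamma_j|^2=1$,*

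$$\sqrt T\sum_{j=0}^h\gamma_{h-j}\Delta_j=O_p(r_h).$$

The leading term $\Gamma$ depends only on the shocks. Rank, lag order and memory do not enter it. Because the weights are arbitrary, the expansion also covers cumulated responses.

**Theorem 2.** *Let Assumptions 1 and 2 hold.*

*(i) For every $\bar h_T=o(T)$, the distribution function of $(\hat\zeta-\zeta)/\mathrm{se}$ converges to the standard normal one, uniformly over $1\le h\le\bar h_T$.*

*(ii) Uniformly over $1\le h\le T$, the quantities $\sqrt T(\hat\zeta-\zeta)/v$, $\sqrt T\,\mathrm{se}/v$, $\tilde v/v$ and $v/\tilde v$ are $O_p(1)$.*

*(iii) If $\ell_T\to\infty$, however slowly, the smallest coverage probability of (2) over all processes and all $1\le h\le T$ has lower limit at least $1-\alpha$.*

For $h=o(T)$ one may therefore take $\ell_T=0$. If $D$ is known, part (ii) shows that $\hat\zeta\pm C\tilde v/\sqrt T$ is valid at all horizons for a large enough constant $C$. The sequence $\ell_T$ only removes the need to know $D$.

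A researcher may prefer to start from a selected model. This is harmless if the model fits. Define

$$\|\chi\|_\star=\|\chi\|_\infty+T^{7/24}\|\chi\|_{24/7}+T^{-1/2}\|\langle\omega\rangle^{5/12}\partial\chi\|_2 ,$$

where $\partial$ is the derivative in $\omega$.

**Corollary 1.** *Let $\check\Phi$ be a real filter with the analyticity and normalization of Step 2, chosen from the data in any way. Fix $M$, and replace $\tilde\Phi$ by $\check\Phi$ in Steps 3 and 4 whenever*

$$\|\tilde\Phi^{-1}\check\Phi-I\|_\star+\|\check\Phi^{-1}\tilde\Phi-I\|_\star\le M.$$

*Then Theorems 1 and 2 remain true.*

The statistic in the corollary is observable. By Lemma 5 it is $O_p(1)$ for the discounted true filter $\Phi(e^{-D/T}z)$. Hence all models that are plausible in this sense give the same corrected interval to first order when $h=o(T)$. No widening for selection in the manner of Berk et al. (2013) is needed.

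### 3.3 Limits to the Gains from Model Selection

Could a method that exploits evidence on the rank or lag order be much shorter? Let the shocks be i.i.d. $N(0,I)$ and let $t_0=0$. Take any sequence of filters satisfying Assumption 1 and any horizons $1\le h\le T$. Put

$$\eta(z)=v^{-1}\sum_{j=0}^hg_jz^j,\qquad\Phi^\tau=\Phi\,(I+\tau\eta/\sqrt T).$$

Let $\mathbb P_\tau$ be the law of the data under $\Phi^\tau$. The response under $\Phi^\tau$ is exactly $\zeta^\tau=\zeta+\tau v/\sqrt T$.

For any confidence interval, let $L_T$ be its length divided by $v/\sqrt T$. Call the interval *valid at* $\tau$ if its coverage of $\zeta^\tau$ under $\mathbb P_\tau$ has lower limit at least $1-\alpha$.

**Theorem 3.** *(i) Let $h/T\to0$. Then $\{\mathbb P_\tau\}$ is locally asymptotically normal with unit information, so $v^2/T$ is the efficiency bound. With $\ell_T=0$, interval (2) is valid at every $\tau$ and $L_T\xrightarrow{p}2z_{1-\alpha/2}\sqrt\kappa$. Any interval that is valid at every $\tau$ satisfies*

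$$\lim_{M\to\infty}\liminf_{T\to\infty}\mathbb E_0\min(L_T,M)\ge2(1-\alpha)z_{1-\alpha}+\sqrt{2/\pi}\;e^{-z_{1-\alpha}^2/2}.$$

*(ii) Let $h\le T$ be arbitrary and $0<\tau_0\le1-\alpha$. Any interval that is valid at all $|\tau|\le\tau_0$ satisfies $\liminf\mathbb E_0\min(L_T,2\tau_0)\ge(1-\alpha)\tau_0$.*

*(iii) Define*

$$q=\frac{h\,\big(|\phi_0|+\sum_{j=1}^{h-1}|\phi_j-\phi_{j-1}|\big)}{\big(T\sum_{j<h}|\phi_j|^2\big)^{1/2}}.$$

*If $|\tau|\sqrt{(h+1)/T}\le1/2$ and $|\tau|q\le1/4$, then $\Phi^\tau$ satisfies Assumption 1 with constant $3D+1$.*

At $\alpha=0.05$ the bound in (i) is 3.33, against $3.92\sqrt\kappa$ for our interval. Apart from the taper factor, a method that stays valid under these local alternatives can save only about 15 percent in length. This holds even when the data come from a low-order VAR.

Part (iii) says when the alternatives lie in our class. If the responding variable is I(1), with summable increments $\phi_j-\phi_{j-1}$ and a nonzero long-run response, then $q\asymp\sqrt{h/T}$. The bounds then apply within the class at every horizon. For a short-memory variable they apply within the class when $h=o(\sqrt T)$. In other cases they concern intervals that are also robust to misspecification of order $T^{-1/2}$.

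## 4 Discussion

Valid inference on impulse responses does not require a decision about rank, lag length or order of integration. A bound on the slope of the transfer function is enough. For $h=o(T)$ the cost of this ignorance, relative to a local projection on the true shocks, is only a taper factor.

The results have limits. The intervals cover one horizon at a time, and they are conservative when $h$ is proportional to $T$. The singular frequencies must be known. Assumption 1 also excludes some systems with polynomial cointegration. Finally, the theory is asymptotic, the exponent $1/12$ is not optimized, and we report no simulations. Finite-sample refinements and adaptation to unknown cyclical frequencies remain open.

## Appendix: Proofs

Throughout, $T$ is large and constants $C$ depend only on $D,K,\mathcal S,w$. The $L^p$ norm of a random variable is $\|\cdot\|_{\mathbb P,p}$, and $F^{-*}=(F^*)^{-1}$. Put

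$$\rho=e^{-D/T},\qquad\Phi^\circ(z)=\Phi(\rho z),\qquad U(\omega,\theta)=\Phi^\circ(\omega)^{-1}\Phi^\circ(\theta),$$

and let $m(\omega)=\langle\omega\rangle^{1/3}$ and $\sigma_h^2=\sum_{j\le h}|\phi_j|^2$. The function $m$ has slope $\pm1/3$ with respect to $\nu$. We often use $\int\langle\omega\rangle^{-b}=O(1/T)$ for $b>1$.

The identity $|e^{is}-re^{i\omega}|^2=(1-r)^2+4r\sin^2((\omega-s)/2)$ gives

$$\delta(e^{-D/n}e^{i\omega})\ge C^{-1}\{1/n+\operatorname{dist}(\omega,\mathcal S)\},\qquad n\ge1. \tag{A.1}$$

It also gives $\delta(tz)\ge\sqrt t\,\delta(z)$ for $0\le t\le1$ and $|z|\le1$.

**Proof of Proposition 1.** For $|z|\le\rho$ we have $|1-z|\ge D/(2T)$.

In case (i), taking $D\ge4M^2$ gives $|(A-\bar A)\bar A^{-1}|\le1/2$, so $|A^{-1}|\le2M/|1-z|$. Now use $\Phi^{-1}\dot\Phi=-P^{-1}\dot AA^{-1}P$.

In case (ii), $\Phi^{-1}\dot\Phi=H^{-1}\Lambda^{-1}\dot\Lambda H+H^{-1}\dot H$, so it suffices that $|1-z|\le2|1-\lambda z|$. For $\lambda\le1$ this follows from $1-\lambda\le|1-\lambda z|$. For $\lambda>1$ it follows from $|1-\lambda z|\ge|1-z|-M/T$ when $D\ge4M$. ∎

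### A.1 The Filter and the Fourier Transform

**Lemma 1.** *(a) With $|\omega-\theta|$ the ordinary distance on the circle,*

$$|U(\omega,\theta)-I|\le C\min\left\{\frac{(1+T|\omega-\theta|)^C}{\langle\omega\rangle},\ \frac{(1+d(\omega,\theta))^C}{m(\omega)}\right\}.$$

*(b) Let $E=\Phi^{-1}\Phi^\circ-I$. For $1\le h\le T$, $\sum_{j\le h}|E_j|^2\le Ch/T^2$ and $\sigma_h\le C\sigma_{h-1}$.*

*Proof.* (a) Assumption 1 and (A.1) give

$$|(\Phi^\circ)^{-1}\partial\Phi^\circ|\le CT/\langle\omega\rangle=C|\partial\log\langle\omega\rangle|. \tag{A.2}$$

By Gronwall's inequality, $|U-I|\le e^{CL}-1$, where $L$ is the variation of $\log\langle\cdot\rangle$ along any arc from $\omega$ to $\theta$. The function $\langle\cdot\rangle$ has at most $2|\mathcal S|+1$ monotone pieces on the arc. Hence $e^{CL}$ is at most a fixed power of its maximum there.

Let $x=T|\omega-\theta|$. If $x\le\langle\omega\rangle/2$, then $L\le2x/\langle\omega\rangle\le1$. Otherwise the maximum is at most $3x$, and $1\le2x/\langle\omega\rangle$. This proves the first bound.

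Now take the $\nu$-shortest arc. If $d\le m(\omega)$, then $L=\int m^{-1}d\nu\le3d/(2m(\omega))$. Otherwise $m\le4d/3$ on the arc, and $1\le d/m(\omega)$. This proves the second bound.

(b) Let $|z|=e^{-D/h}$. Gronwall's inequality on the segment from $z$ to $\rho z$ gives $|E(z)|\le C/(T\delta(z))$. By (A.1), the mean of $\delta^{-2}$ on this circle is at most $Ch$. Parseval's identity and $|z|^{-2h}=e^{2D}$ give the first claim.

The same argument gives $\sum_{j\le h}|B_j|^2\le Ch$ for $B(z)=z\Phi^{-1}\dot\Phi$. Since $h\phi_h=\sum_{j=1}^h\phi_{h-j}B_j$, we obtain $|\phi_h|\le C\sigma_{h-1}$. ∎

Let $J_\varepsilon(\omega)=T^{-1/2}\sum_tu_te^{it\omega}$ and $X=J_\varepsilon J_\varepsilon^*-I$.

**Lemma 2.** *For nonrandom scalars $a_t$ and nonrandom $\psi\in L^2$,*

$$\Big\|\sum_ta_t\varepsilon_t\Big\|_{\mathbb P,8}^2\le C\sum_t|a_t|^2,\qquad\Big\|\int\psi X\Big\|_{\mathbb P,4}\le CT^{-1/2}\|\psi\|_2 .$$

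*Proof.* The inequalities of Burkholder and Minkowski give $\|\sum\xi_t\|_{\mathbb P,p}^2\le C_p\sum\|\xi_t\|_{\mathbb P,p}^2$ for martingale differences and $p\ge2$. This yields the first bound.

The off-diagonal part of $\int\psi X$ is $\sum_{s\ne t}a_{st}\varepsilon_t\varepsilon_s'$, where $a_{st}=T^{-1}w_sw_t\int\psi e^{i(t-s)\omega}$. By Parseval, $\sum|a_{st}|^2\le C\|\psi\|_2^2/T$. Group terms by the larger time index, and apply the martingale inequality with $p=4$, then Hölder's inequality and the first bound.

The diagonal part is $(T^{-1}\sum u_tu_t'-I)\int\psi$, and $T^{-1}\sum w_t^2=1+O(1/T)$. A sum of $T$ centered, geometrically mixing variables with bounded fifth moments has fourth moment $O(T^2)$ (Doukhan, 1994, Section 1.4.1). Apply this to $w_t^2(\varepsilon_t\varepsilon_t'-I)$. ∎

**Lemma 3.** *Define $R$ and $Y$ by $(\Phi^\circ)^{-1}J=J_\varepsilon+R$ and $(J_\varepsilon+R)(J_\varepsilon+R)^*=I+X+Y$. Then*

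$$\|R(\omega)\|_{\mathbb P,8}+\|Y(\omega)\|_{\mathbb P,4}\le C/\langle\omega\rangle .$$

*In particular, $\|R\|_{12/7}+\|Y\|_{12/7}=O_p(T^{-7/12})$.*

*Proof.* We may set $\mu_0=\mu_1=0$. First ignore detrending. Let $W(\lambda)=\sum_tw_t\rho^{-t}e^{it\lambda}$. Since $w(x)e^{Dx}$ is smooth with compact support, summation by parts gives $|W(\lambda)|\le C_nT(1+T|\lambda|)^{-n}$ for every $n$ and $|\lambda|\le\pi$.

Insert $\Phi_{t-s}=\rho^{s-t}\int\Phi^\circ(\theta)e^{-i(t-s)\theta}$, which vanishes for $s>t$. The coefficient of $\varepsilon_s$ in $R(\omega)$ is then

$$T^{-1/2}\rho^s\int_{-\pi}^{\pi}\{U(\omega,\theta)-I\}e^{is\theta}W(\omega-\theta)\frac{d\theta}{2\pi}.$$

By Lemma 1(a) its norm is at most $CT^{-1/2}/\langle\omega\rangle$. There are at most $2T$ shocks, so Lemma 2 bounds $R$.

The same argument applies to the taper $xw(x)$. The trend coefficients in the basis $(1,t/T)$ are bounded linear combinations of $T^{-1/2}$ times the two tapered transforms at frequency zero. After multiplication by $\Phi(\rho)^{-1}$ they therefore have $L^8$ norm $O(T^{-1/2})$. The tapered transforms of $1$ and $t/T$ are at most $C_n\sqrt T(1+T|\omega|)^{-n}$. Detrending thus changes $R(\omega)$ by at most $C_n(1+T|\omega|)^{-n}|U(\omega,0)|\le C/\langle\omega\rangle$ in $L^8$.

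The bound on $Y=J_\varepsilon R^*+RJ_\varepsilon^*+RR^*$ follows from Hölder's inequality. ∎

### A.2 The Pilot

Let $\Pi$ keep the strictly positive Fourier frequencies. By M. Riesz's theorem it is bounded on $L^p$ for $1<p<\infty$. It is also bounded on $L^2$ with a Muckenhoupt $A_2$ weight, with norm controlled by the $A_2$ constant (Hunt et al., 1973). The weight $\langle\omega\rangle^{5/6}$ is a truncated power weight with exponent below one, so its $A_2$ constant is bounded in $T$.

**Lemma 4.** *Let $V$ and $V^{-1}$ be analytic and bounded by $M$ in the unit disc, with $V_0$ lower triangular with positive diagonal. If $G=VV^*$ is Lipschitz on the circle, then*

$$\|V-I\|_\star+\|V^{-1}-I\|_\star\le C_M(1+\|G-I\|_\star).$$

*Proof.* We have $V-V^{-*}=(G-I)V^{-*}$, and $V^{-*}$ has no positive frequencies. Hence

$$V-V_0=\Pi\{(G-I)V^{-*}\}. \tag{A.3}$$

The mean of $V-V^{-*}$ is $V_0-V_0^{-*}$. The matrix $V_0^{-*}$ is upper triangular, and $|x-1|\le|x-1/x|$ for $x>0$. So $|V_0-I|_F\le|V_0-V_0^{-*}|_F\le C_M\|G-I\|_1$. Together with (A.3), this gives $\|V-I\|_{24/7}\le C_M\|G-I\|_{24/7}$.

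Next, $V^\lambda(z)=V(z)^{-1}V(e^{i\lambda}z)$ has constant term $I$, and

$$V^\lambda (V^{\lambda})^*-I=V^{-1}\{G(\cdot+\lambda)-G\}V^{-*}.$$

Apply (A.3) to $V^\lambda$ in the weighted norm:

$$\|\langle\omega\rangle^{5/12}\{V(\cdot+\lambda)-V\}\|_2\le C_M\|\langle\omega\rangle^{5/12}\{G(\cdot+\lambda)-G\}\|_2 .$$

Dividing by $\lambda$ and letting $\lambda\to0$ shows that $V$ is absolutely continuous and bounds $\partial V$. Finally, $V^{-1}-I=-V^{-1}(V-I)$ and $\partial (V^{-1})=-V^{-1}(\partial V)V^{-1}$. ∎

**Lemma 5.** *Let $V=(\Phi^\circ)^{-1}\tilde\Phi$ and $Q=V^{-1}$. Then $\|V-I\|_\star+\|Q-I\|_\star=O_p(1)$.*

*Proof.* Let $G=(\Phi^\circ)^{-1}\tilde f(\Phi^\circ)^{-*}$. With $U=U(\omega,\theta)$ and $d=d(\omega,\theta)$,

$$G(\omega)-I=\frac1Z\int e^{-d}\{(UU^*-I)+UX(\theta)U^*+UY(\theta)U^*\}\,\nu(d\theta).$$

Here $Z\to2$ and $1/m(\theta)\le(1+d)/m(\omega)$. By Lemmas 1 and 3, the first and third terms contribute at most $C/m(\omega)$ in $L^4$. By Lemma 2, the squared $L^4$ norm of the second is at most

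$$C\int e^{-2d}|U|^4m(\theta)^{-2}\nu(d\theta)\le C/m(\omega)^2 .$$

Let $\partial_\nu$ be the derivative in $\nu$-arc length. Differentiating $\tilde f$ multiplies its kernel by a sign, and the signed kernel integrates to zero. The same three bounds therefore apply to $(\Phi^\circ)^{-1}(\partial_\nu\tilde f)(\Phi^\circ)^{-*}$. Also $|(\Phi^\circ)^{-1}\partial_\nu\Phi^\circ|\le C/m$ by (A.2). Thus

$$\|G(\omega)-I\|_{\mathbb P,4}+\|\partial_\nu G(\omega)\|_{\mathbb P,4}\le C/m(\omega).$$

Since $\partial G=Tm^{-2}\partial_\nu G$, it follows that

$$T\,\mathbb E\int|G-I|^{24/7}\le CT\int\langle\omega\rangle^{-8/7}\le C,$$

$$T^{-1}\,\mathbb E\int\langle\omega\rangle^{5/6}|\partial G|^2\le CT\int\langle\omega\rangle^{-7/6}\le C .$$

Sobolev's inequality on arcs of $\nu$-length one gives, for $A\ge1$,

$$\mathbb E\sup_{m(\omega)\ge A}|G-I|^4\le C\int_{m\ge A-1}m^{-4}d\nu\le CA^{-3}.$$

Taking $A=1$ completes the proof that $\|G-I\|_\star=O_p(1)$.

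It remains to bound $G$ from below. With probability at least $1-CA^{-3}$, $G\succeq I/2$ wherever $m\ge A$. For large $T$, any other $\omega$ lies within $\nu$-distance $3A$ of some $\theta$ with $m(\theta)=A$. The triangle inequality for $d$ gives $\tilde f(\omega)\succeq e^{-3A}\tilde f(\theta)$, so $G(\omega)\succeq e^{-3A}UU^*/2$. By Lemma 1(a), $U^{-1}=U(\theta,\omega)$ is bounded in terms of $A$.

Hence $\tilde f$ is positive definite with probability tending to one, and $\|G^{-1}\|_\infty=O_p(1)$. As $G=VV^*$, Lemma 4 applies. ∎

### A.3 Data-Dependent Weights

The pilot and the correction use the same data. The next lemma handles this dependence.

**Lemma 6.** *Let $\gamma$ be a nonrandom trigonometric polynomial with at most $h+1$ terms, where $h\le T$.*

*(a) $\|\gamma\chi\|_2\le Cr_h\|\gamma\|_2\|\chi\|_\star$.*

*(b) Let $x$ be a random continuous function with $\|\int\psi x\|_{\mathbb P,4}\le\lambda\|\psi\|_2$ for all nonrandom $\psi$. Let $\mathsf P$ be a Fourier multiplier with symbol bounded by one. Then*

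$$\Big\|\sup\Big|\int x\,\chi_1\chi_2\,\mathsf P(\gamma\chi_0)\Big|\Big\|_{\mathbb P,4}\le C\lambda r_h\|\gamma\|_2 .$$

*In the supremum, at least one $\chi_i$ ranges over $\{\|\chi\|_\star\le1\}$, and each of the others either does so too or equals $1$.*

*Proof.* Let $\mathcal H$ be the Hilbert space of functions on the circle with

$$\|\chi\|_{\mathcal H}^2=T\int\langle\omega\rangle^{-1/2}|\chi|^2+T^{-1}\int\langle\omega\rangle^{5/6}|\partial\chi|^2 .$$

Hölder's inequality and $T\int\langle\omega\rangle^{-6/5}\le C$ give $\|\chi\|_{\mathcal H}\le C\|\chi\|_\star$. Sobolev's inequality on an arc of length $\langle\omega\rangle^{2/3}/(2T)$ gives $|\chi(\omega)|^2\le C\langle\omega\rangle^{-1/6}\|\chi\|_{\mathcal H}^2$. For an orthonormal basis $\{b_n\}$ of $\mathcal H$, this says

$$k(\omega):=\sum_n|b_n(\omega)|^2\le C\langle\omega\rangle^{-1/6}.$$

Use $|\gamma|^2\le(h+1)\|\gamma\|_2^2$ within distance $1/(h+1)$ of $\mathcal S$, and $\langle\omega\rangle\ge T/(h+1)$ elsewhere. This gives

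$$\int|\gamma|^2k\le Cr_h^2\|\gamma\|_2^2, \tag{A.4}$$

and hence (a).

For (b), fix which arguments equal $1$. The integral is a continuous multilinear form on $\mathcal H$ in the others. By Cauchy–Schwarz, its squared supremum over unit balls is at most the sum of its squared moduli at basis elements. By Minkowski's inequality, the squared $L^4$ norm of the supremum is then at most

$$C\lambda^2\sum\int|\chi_1|^2|\chi_2|^2|\mathsf P(\gamma\chi_0)|^2,$$

where the free arguments are summed over the basis.

If $\chi_0$ is free, use $k\le C$ and the $L^2$ contractivity of $\mathsf P$ to bound this by $C\lambda^2\int|\gamma|^2k$. If $\chi_0=1$, then $\chi_1$ or $\chi_2$ is free, and the bound is $C\lambda^2\int|\mathsf P\gamma|^2k$. In both cases (A.4) applies. ∎

We also need a simpler bound. Any trigonometric polynomial $\gamma$ with at most $h+1$ terms, random or not, has $\|\gamma\|_{12/5}\le\|\gamma\|_2^{5/6}\|\gamma\|_\infty^{1/6}$. Therefore

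$$\int|\gamma||F|\le(h+1)^{1/12}\|\gamma\|_2\|F\|_{12/7}. \tag{A.5}$$

### A.4 Main Results

**Proof of Theorem 1.** For a matrix function with Fourier coefficients $F_j$, let $\mathcal PF=F_0^\triangle+\sum_{j\ge1}F_jz^j$. On each entry, $\mathcal P$ is a multiplier bounded by one. We have $\Gamma=\mathcal PX$, and Step 3 reads

$$\hat\Phi=\tilde\Phi\,[I+\mathcal P\{Q(I+X+Y)Q^*-I\}].$$

The function $N=Q-I$ is analytic with real lower triangular constant term, so $\mathcal P(N+N^*)=N$. Put $F=NN^*+QYQ^*$. Using $\tilde\Phi Q=\Phi^\circ$ and $\tilde\Phi=\Phi^\circ V$, we obtain

$$\hat\Phi=\Phi^\circ\{I+V\mathcal P(QXQ^*)+V\mathcal PF\}.$$

Since $\Phi^\circ=\Phi(I+E)$, this means

$$\Delta=E+E\Gamma+(I+E)\{V\mathcal P(QXQ^*)-\mathcal PX\}+(I+E)V\mathcal PF .$$

Let $\gamma(z)=\sum_{j\le h}\gamma_jz^j$. We bound the coefficient of $z^h$ in $\gamma$ times each term. Every factor may be truncated at degree $h$.

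*First two terms.* We have $E_0=0$. By Lemma 1(b), the first term contributes at most $C\sqrt h/T$. The truncation of $\gamma E$ has $L^2$ norm at most $\sum_{j\le h}|E_j|\le Ch/T$, so by Lemma 2 the second contributes $O_p(hT^{-3/2})$. It also follows that the truncation $\gamma^\circ$ of $\gamma(I+E)$ is nonrandom with $\|\gamma^\circ\|_2\le C$.

*Third term.* Its contribution is

$$\int e^{-ih\omega}\gamma^\circ\{V\mathcal P(QXQ^*)-\mathcal PX\}.$$

Expand $V=I+(V-I)$ and $Q=I+N$, write out the matrix entries, and transpose the multiplier. This gives finitely many integrals of the form in Lemma 6(b). In each, $x$ is an entry of $X$, and the free arguments are entries of $V-I$, $N$ or $N^*$. Lemmas 2, 5 and 6 bound their sum by $O_p(r_h/\sqrt T)$.

*Fourth term.* Lemmas 3 and 5 give

$$\|F\|_{12/7}\le\|N\|_{24/7}^2+\|Q\|_\infty^2\|Y\|_{12/7}=O_p(T^{-7/12}).$$

The truncation of $\gamma^\circ V$ has $L^2$ norm at most $C\|V\|_\infty=O_p(1)$. After transposing $\mathcal P$, (A.5) bounds the contribution by $O_p((h+1)^{1/12}T^{-7/12})=O_p(r_h/\sqrt T)$. ∎

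**Proof of Theorem 2.** By Lemma 1(b),

$$|c|\sigma_{h-1}\le v\le|c|\sigma_h\le C|c|\sigma_{h-1}.$$

*Expansion.* Apply Theorem 1 with $\gamma_j=\phi_j/\sigma_h$, and again with $h=0$:

$$\hat\phi_h=\phi_h+\sum_{j=0}^h\phi_{h-j}\Gamma_j+O_p(\sigma_hr_h/\sqrt T),\qquad\hat\Phi_0=\Phi_0\{I+\Gamma_0+O_p(r_0/\sqrt T)\}.$$

Up to $O_p(|c|r_0/\sqrt T)$, the error $\hat c-c$ is $-\Gamma_0c$ for the forecast error response and $-(\Gamma_0)_{kk}c$ for the structural response. Multiplying out gives

$$\hat\zeta-\zeta=\frac1T\sum_ts_t+O_p(vr_h/\sqrt T), \tag{A.6}$$

where

$$s_t=u_t'\xi_t+u_t'g_0u_t,\qquad\xi_t=\sum_{j=1}^hg_ju_{t-j}.$$

The $s_t$ are martingale differences, and $\|s_t\|_{\mathbb P,4}\le Cv$ by Lemma 2.

*Estimated weights.* Write $\tilde\phi=\phi^\circ V$, where $\phi_j^\circ=\rho^j\phi_j$. Lemma 6(a) and $1-\rho^h\le Dh/T$ give

$$\sum_{j\le h}|\tilde\phi_j-\phi_j|^2=O_p(\sigma_h^2r_h^2).$$

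Also $\tilde\Phi_0=\Phi_0V_0$ with $|V_0-I|=O_p(T^{-7/24})$, so $|\tilde c-c|=O_p(|c|T^{-7/24})$. Hence $\sum_j|\tilde g_j-g_j|_F^2=O_p(v^2r_h^2)$, and $\tilde v/v=O_p(1)$.

Conversely, $\phi^\circ=\tilde\phi Q$ gives $\sigma_{h-1}^2\le C\|Q\|_\infty^2\sum_{j<h}|\tilde\phi_j|^2$. So $v/\tilde v=O_p(1)$.

*Standard error.* We have $\hat u_t=\sqrt T\int e^{-it\omega}Q(J_\varepsilon+R)$, and

$$\hat\xi_t:=\sum_{j=1}^h\tilde g_j\hat u_{t-j}=\sqrt T\int e^{-it\omega}\Big(\sum_{j=1}^h\tilde\phi_{h-j}e^{ij\omega}\Big)'\,\tilde c'Q(J_\varepsilon+R).$$

The sum in brackets equals $\mathsf P\{e^{ih\omega}\phi^\circ(-\omega)V(-\omega)\}$, where $\phi^\circ$ is truncated at degree $h$ and $\mathsf P$ keeps frequencies $1,\dots,h$. Reflection preserves $\|\cdot\|_\star$.

By (A.5), the part involving $R$ is $O_p(vr_h)$ simultaneously for all $t$. For the other part, apply Lemma 6(b) with $x$ an entry of $\sqrt Te^{-it\omega}J_\varepsilon$, for which $\lambda=C$. Replacing $V$ and $Q$ by $I$ then changes it by at most $O_p(vr_h)Z_t$, where the $O_p$ factor is common to all $t$ and $\mathbb EZ_t^4\le C$. Replacing $\tilde c$ by $c$ and $\phi^\circ$ by $\phi$ has an effect of the same form. The same argument with $\gamma=1$ treats $\hat u_t$. Thus

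$$\frac1T\sum_{t=1}^T|\hat\xi_t-\xi_t|^4=O_p(v^4r_h^4),\qquad\frac1T\sum_{t=1}^T|\hat u_t-u_t|^4=O_p(r_0^4).$$

By Cauchy–Schwarz, $T^{-1}\sum(\hat s_t-s_t)^2=O_p(v^2r_h^2)$, so

$$\sqrt T\,\mathrm{se}=\Big(T^{-1}\sum_ts_t^2\Big)^{1/2}+O_p(vr_h). \tag{A.7}$$

Together with (A.6) and the bounds on $\tilde v$, this proves (ii).

*Normality.* Take any sequence of processes and horizons with $h/T\to0$, and let $\Omega=T^{-1}\sum\mathbb Es_t^2$. In the structural case the two parts of $s_t$ are uncorrelated, because each monomial in their product contains some component of $\varepsilon_t$ exactly once. Hence, in both cases,

$$\Omega\ge D^{-1}\sum_{j=1}^h|g_j|_F^2\;T^{-1}\sum_tw_t^2w_{t-j}^2\ge v^2/C .$$

The variable $s_t$ depends only on $\varepsilon_{t-h},\dots,\varepsilon_t$. By mixing, the sample mean of $\min(s_t^2/v^2,M)$ has variance $O(M^2h/T)$. The truncation error has expectation at most $C/M$. Therefore $\sum s_t^2/(T\Omega)\xrightarrow{p}1$.

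The fourth moment bound also gives $\max_t|s_t|/\sqrt{T\Omega}\to0$ in $L^2$. These two facts are the conditions of the martingale central limit theorem (McLeish, 1974), so $\sum s_t/\sqrt{T\Omega}\Rightarrow N(0,1)$. With (A.6) and (A.7) this proves (i), since the sequence was arbitrary.

*Coverage.* Any sequence has a subsequence along which $h/T$ converges. If the limit is zero, (i) gives limiting coverage at least $1-\alpha$. If it is positive, then $\ell_T\sqrt{h/T}\to\infty$, and (ii) gives coverage tending to one. This proves (iii). ∎

**Proof of Corollary 1.** The last two proofs use the pilot only through its analyticity, its normalization and the conclusion of Lemma 5. The norm $\|\cdot\|_\star$ is submultiplicative, so that conclusion carries over to $(\Phi^\circ)^{-1}\check\Phi=V\tilde\Phi^{-1}\check\Phi$ and its inverse. ∎

**Proof of Theorem 3.** Remove the trend, apply the filter $\Phi^{-1}$, and stack the result in $x\in\mathbb R^{KT}$. This is a bijection of the data. Under $\mathbb P_\tau$, $x=(I+\tau\mathsf E/\sqrt T)\varepsilon$, where $\mathsf E$ has blocks $\eta_{t-s}$. The matrix $\mathsf E$ is strictly lower triangular, with $|\mathsf E|\le\sqrt{h+1}$ and $T-h\le|\mathsf E|_F^2\le T$.

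(i) Put $\mathsf M=I-(I+\tau\mathsf E/\sqrt T)^{-1}$. It is strictly lower triangular, $|\mathsf M|\to0$ and $|\mathsf M-\tau\mathsf E/\sqrt T|_F\to0$. So, under $\mathbb P_0$,

$$\log\frac{d\mathbb P_\tau}{d\mathbb P_0}=x'\mathsf Mx-\tfrac12|\mathsf Mx|^2=\tau\,x'\mathsf Ex/\sqrt T-\tfrac12\tau^2+o_p(1).$$

Both $x'\mathsf Ex/\sqrt T$ and $\sum s_t/(v\sqrt T)$ are centered Gaussian quadratic forms whose matrices have vanishing spectral norm. They are therefore jointly asymptotically normal. Their variances tend to $1$ and $\kappa$, and their covariance is

$$\sum_j|\eta_j|_F^2\;T^{-1}\sum_tw_tw_{t-j}\to1 .$$

By Le Cam's third lemma, $\sqrt T(\hat\zeta-\zeta^\tau)/v\Rightarrow N(0,\kappa)$ under $\mathbb P_\tau$. By (A.7) and contiguity, $\sqrt T\,\mathrm{se}/v\xrightarrow{p}\sqrt\kappa$. This proves the claims about (2).

For any interval $\mathcal C$, Fubini's theorem gives

$$\mathbb E_0\min(L_T,2M)\ge\int_{-M}^M\mathbb P_0(\zeta^\tau\in\mathcal C)\,d\tau . \tag{A.8}$$

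If $\mathcal C$ is valid at $\tau$, the Neyman–Pearson lemma bounds the lower limit of the integrand from below by $\mathbb P\{N(0,1)\le z_{1-\alpha}-|\tau|\}$. Fatou's lemma and integration over $\tau$ give the stated bound.

(ii) The Kullback–Leibler divergence of $\mathbb P_\tau$ from $\mathbb P_0$ is $\tau^2|\mathsf E|_F^2/(2T)\le\tau^2/2$. By Pinsker's inequality, the integrand in (A.8) has lower limit at least $1-\alpha-|\tau|/2$. Take $M=\tau_0$.

(iii) Let $S=\tau\eta/\sqrt T$, so that $|S|\le1/2$ on the unit disc. Since

$$(1-z)\dot\eta(z)=\sum_j\{j(\eta_{j+1}-\eta_j)+\eta_{j+1}\}z^j$$

and $|c|/v\le1/\sigma_{h-1}$, we have $|1-z||\dot\eta(z)|\le2q\sqrt T$. Therefore

$$|(\Phi^\tau)^{-1}\dot\Phi^\tau|=|(I+S)^{-1}\{\Phi^{-1}\dot\Phi\,(I+S)+\dot S\}|\le\frac{3D}{\delta(z)}+\frac{4|\tau|q}{|1-z|}\le\frac{3D+1}{\delta(z)}.\qquad∎$$
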